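\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Oo}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\Nn}{\mathcal N}
\newcommand{\D}{\,|\,D^N}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Optimal uniform recovery and credible bands with Gaussian process priors for a parabolic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bayesian recovery of the absorption coefficient $f$ in
\[
\partial_tu-\tfrac12\Delta u+fu=0\quad\text{on }\Oo\times(0,T),\qquad \Oo\subset\R^d,
\]
from $N$ noisy values of the solution at random points. For rescaled Whittle--Mat\'ern priors and positive boundary and initial values, Kekkonen proved posterior contraction in $L^2$ at a rate polynomially slower than the minimax rate. We show that priors of this form attain the exact minimax rate $(\log N/N)^{\beta/(2\beta+4+d)}$ in \emph{supremum norm} over $\beta$-H\"older balls, and that a data-driven choice of the prior adapts to $\beta$. Positivity is not needed. The rate holds on compact sets of interior points at which the solution does not vanish for all times, and no estimator attains it at the other points. We also find the Gaussian limit of the posterior at a point and the limiting coverage of credible intervals, and we prove that credible bands are honest confidence bands of minimax width.
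\end{abstract}

\tableofcontents

\section{Introduction}

A coefficient $f$ of a partial differential equation can often be observed only through noisy values
\[
Y_i=u_f(Z_i)+\sigma W_i,\qquad i=1,\dots,N,
\]
of the solution $u_f$. The map $f\mapsto u_f$ is non-linear even for linear equations. The Bayesian approach \cite{Stu} deals with this by modelling $f$ through a Gaussian process and sampling from the posterior distribution, which requires only evaluations of the forward map. To justify the method, one assumes that the data come from a fixed $f_0$ and asks how quickly the posterior concentrates around it.

The standard route to such results was developed in \cite{MNP1,GN}; see also \cite{Nic}. A testing argument shows that $u_f$ is close to $u_{f_0}$ in $L^2$, and a stability estimate transfers this to $f$. Kekkonen \cite{Kek} followed this route for the problem
\begin{equation}\label{eq:pde}
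\begin{cases}
\partial_tu-\frac12\Delta u+fu=0&\text{on }\Oo\times(0,T),\\
u=g&\text{on }\partial\Oo\times(0,T),\\
u(\cdot,0)=u_0&\text{on }\Oo,
\end{cases}
\end{equation}
with $g,u_0$ bounded below by positive constants. For a truth of integer Sobolev smoothness $\alpha>2+d/2$, the $L^2$-rate obtained there with rescaled Gaussian process priors is
\[
N^{-\frac{\alpha+2}{2\alpha+4+d}\cdot\frac{b}{b+2}},\qquad b\text{ an integer with }2\le b<\alpha-d/2 .
\]
The same paper gives the lower bound $N^{-\alpha/(2\alpha+4+d)}$ over H\"older balls and attains that rate in $L^2$ with truncated wavelet priors.

Later work on the recovery of $f$ has also focused on $L^2$-loss. Koers, Szab\'o and van der Vaart \cite{KSV} place the prior on a differential operator applied to $u$. They obtain adaptive rates and credible balls for a class of equations that includes the heat equation with absorption. Giordano and Szab\'o \cite{GS} obtain adaptive rates, optimal up to logarithms, for the elliptic Schr\"odinger equation with truncated Gaussian priors on the potential. Bernstein--von Mises theorems are available for smooth functionals in several non-linear models \cite{MNP2}, and for a scalar diffusivity in a parabolic equation \cite{MMV}. They do not cover the value $f(x)$.

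An $L^2$-rate says little about the value of $f$ at a given place, and Sobolev interpolation loses a power of $N$ when it is used to pass to the supremum norm. Optimal posterior rates in this norm are delicate even without an operator to invert \cite{GiN,Cas}. For direct regression with Gaussian priors, such rates and credible bands were obtained in \cite{YG,YBP}. In a non-linear inverse problem, the closest result we know is that of Nickl and S\"ohl \cite{NS} for compound Poisson processes, which uses bounded wavelet priors and is optimal up to logarithms. We are not aware of optimal supremum norm rates for Gaussian process priors on the coefficient of a PDE.

In this paper we prove such rates for \eqref{eq:pde}, in the observation model of \cite{Kek} and with the Whittle--Mat\'ern priors considered there. With the rescaling of \cite{Kek}, the posterior contracts at the rate $N^{-\alpha/(2\alpha+4+d)}$ at each point and in every $L^p$, $p<\infty$, when the truth is in $C^\alpha$. A logarithmic change of the rescaling gives the exact minimax rate in $L^\infty$. The results extend to non-integer and to unknown smoothness. We replace the positivity of $g,u_0$ by a local condition that is both necessary and sufficient for these rates. Finally, we show that the posterior quantifies its own uncertainty reliably, both at a point and uniformly.

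The proof translates the posterior along a localised function $\phi_x$, chosen so that the resulting likelihood ratio is, up to a small error, a function of the value at $x$ alone. Translating the posterior is a device from semi-parametric theory \cite{CR,Cas}. The function $\phi_x$ is built from an analogue of Silverman's equivalent kernel \cite{Sil}; such kernels were used for conjugate Gaussian posteriors in \cite{YBP}. Our main task is to bound the errors caused by the non-linearity, the non-locality of the forward map and the random design by $N^{-c}$ times a \emph{local} supremum of $|f-f_0|$. Finitely many iterations then remove them.

Section \ref{sec:setup} describes the model. The results are in Section \ref{sec:results} and the proofs in Section \ref{sec:proofs}.

\section{A statistical inverse problem for the heat equation}\label{sec:setup}

\subsection{Function spaces and parabolic estimates}

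Let $\Oo\subset\R^d$ be bounded, open and connected, with smooth boundary, and put $Q=\Oo\times(0,T)$. We write $C^\beta$ and $H^s$ for the usual H\"older and Sobolev spaces. For integer $\beta$, functions in $C^\beta$ have bounded, uniformly continuous derivatives up to order $\beta$. The space $H^{2,1}(Q)$ consists of the functions with two space derivatives and one time derivative in $L^2(Q)$. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken over the whole domain of definition. For a ball $B_r(x)\subset\Oo$ whose centre is clear from the context, $|v|_{a,r}$ denotes the parabolic H\"older norm of $v$ in $C^{a,a/2}(\overline{B_r(x)}\times[0,T])$.

For H\"older continuous $f\ge0$ let $S_f=\partial_t-\frac12\Delta+f$, and let $V_fj$ solve $S_fv=j$ with zero lateral and initial values. The adjoint $V_f^*$ solves $(-\partial_t-\frac12\Delta+f)v=j$ with zero lateral and terminal values. We use the following standard facts \cite[Chapters II--IV]{LSU}, \cite[Chapter 4]{LM}. They also hold for the adjoint equation, with time reversed.

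\begin{itemize}
\item[(P1)] The kernel of $V_f$ lies between $0$ and the heat kernel of $\R^d$. Thus $V_f$ has norm at most $T$ on $L^2(Q)$ and on $L^\infty(Q)$. Also $\|V_fj\|_{H^{2,1}}\lesssim(1+\|f\|_\infty)\|j\|_2$, and the traces of $H^{2,1}$-functions at fixed times are bounded in $H^1(\Oo)$.
\item[(P2)] Let $S_fv=j$ on $B_r(x)\times(0,T)$ and $r'<r$. For non-integer $a>0$,
\[
|v|_{a+2,r'}\lesssim|j|_{a,r}+\|v(\cdot,0)\|_{C^{a+2}(B_r(x))}+\|v\|_2 ,
\]
with a constant depending on $r,r'$ and $\|f\|_{C^a}$. If $v(\cdot,0)=0$, then also $|v|_{7/4,r'}\lesssim\|j\|_{L^\infty(B_r(x)\times(0,T))}+\|v\|_2$.
\item[(P3)] For $0\le a<a'$ we have $|v|_{a,r}\lesssim|v|_{a',r}^{1-\theta}\|v\|_2^\theta$, where $\theta=(a'-a)/(a'+1+d/2)$.
\end{itemize}

\subsection{The measurement model and the Bayesian approach}

Let $g$ and $u_0$ be continuous on $\partial\Oo\times[0,T]$ and on $\overline\Oo$, and equal on $\partial\Oo\times\{0\}$. We assume that $u_0$ is $C^5$ on compact subsets of $\Oo$. No sign condition is imposed. Problem \eqref{eq:pde} has a unique classical solution $u_f\in C(\overline Q)$, with $\|u_f\|_\infty\le\|g\|_\infty\vee\|u_0\|_\infty$, and
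\begin{equation}\label{eq:diff}
u_{f'}-u_f=-V_{f'}\big((f'-f)u_f\big).
\end{equation}

As in \cite{GN,Kek}, we write $f=\Phi\circ F$. The link function $\Phi:\R\to(f_{\min},\infty)$, $f_{\min}\in[0,1)$, is a smooth bijection with $\Phi(0)=1$, $\Phi'>0$ and bounded derivatives of every positive order. The data $D^N=(Y_i,Z_i)_{i=1}^N$ are
\[
Y_i=u_f(Z_i)+\sigma W_i,
\]
where the $Z_i$ are uniform on $Q$, the $W_i$ are standard normal, all these variables are independent, and $\sigma>0$ is known. We denote the law of the data by $P_F^N$. A prior $\Pi$ for $F$ gives the posterior
\[
d\Pi(F\D)\propto e^{\ell^N(F)}d\Pi(F),\qquad \ell^N(F)=-\frac1{2\sigma^2}\sum_{i=1}^N(Y_i-u_f(Z_i))^2 .
\]
We write $\E^\Pi(\cdot\D)$ for posterior expectation and $\bar F=\E^\Pi(F\D)$.

The information about $f$ near a point $x\in\Oo$ is measured by
\[
\rho_F(x)=\Big(\int_0^Tu_f(x,t)^2dt\Big)^{1/2}.
\]
We call $x$ a \emph{stationary zero} if $\rho_F(x)=0$. If $g,u_0\ge0$ are not both zero, the strong maximum principle rules out stationary zeros. A solution may also change sign without having any: for $f=1$, an example is $e^{-t}(x_1^2+t-c)$. The solution $e^{-t}x_1$ has a hyperplane of them.

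\section{Posterior contraction results}\label{sec:results}

Fix an open set $U$, a function $\chi\in C_c^\infty(\Oo)$ equal to $1$ on $U$, and a compact set $K\subset U$ on which the loss is measured. Let $\beta_*$ be the least integer larger than $2+d/2$, and fix any $\beta^*\ge\beta_*$. For $\beta\in[\beta_*,\beta^*]$ and $B\ge1$ set
\[
\F_\beta(B)=\big\{F_0\in C^\beta(\R^d):\ \supp F_0\subset\overline U,\ \|F_0\|_{C^\beta}\le B,\ \min_K\rho_{F_0}\ge1/B\big\}.
\]
In \cite{Kek} the truth is supported in a known compact set. If $K$ is taken to be that set, there is nothing to estimate outside $K$.

\subsection{Rescaled Gaussian priors}

Given $\beta$ and $m=m_N\in[1,\log N]$, put
\[
\alpha=\lfloor\beta\rfloor,\qquad h=\Big(\frac mN\Big)^{\frac1{2\beta+4+d}},\qquad\delta=h^{\alpha+2}.
\]
Let $M$ be the Whittle--Mat\'ern process on $\R^d$ with covariance operator $(1-\Delta)^{-\alpha}$. Its paths are twice continuously differentiable. The prior is
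\begin{equation}\label{eq:prior}
\Pi_N=\mathcal L\Big(\frac{\chi M}{\sqrt N\,\delta}\Big).
\end{equation}
For $\beta=\alpha$ and $m=1$ the scaling factor is $N^{-d/(4\alpha+8+2d)}$, so \eqref{eq:prior} is exactly the Whittle--Mat\'ern prior of \cite[Section 3.1]{Kek}.

\begin{theorem}\label{thm:main}
Let $\varepsilon_N=h^\beta\sqrt{(\log N)/m}$. For every $B$ there are $L,c,N_0>0$ with the following property. For $N\ge N_0$, $\beta\in[\beta_*,\beta^*]$, $m\in[1,\log N]$ and $F_0\in\F_\beta(B)$, with $P_{F_0}^N$-probability at least $1-N^{-c}$,
\[
\Pi_N\big(\|F-F_0\|_{L^\infty(K)}>L\varepsilon_N\D\big)\le\frac1N
\qquad\text{and}\qquad\|\bar F-F_0\|_{L^\infty(K)}\le L\varepsilon_N .
\]
Moreover, for $1\le p<\infty$ and $x\in K$,
\[
\E^\Pi\big(\|F-F_0\|_{L^p(K)}+|F(x)-F_0(x)|\D\big)=O_{P_{F_0}^N}(h^\beta).
\]
\end{theorem}

Since $\Phi$ is Lipschitz, the same bounds hold for $f$ and $\Phi\circ\bar F$. The choice $m=1$ gives the rate $N^{-\beta/(2\beta+4+d)}$ in $L^p$, which is the order of the lower bound in \cite{Kek}. The choice $m=\log N$ gives the supremum norm rate
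\[
\varepsilon_N^*(\beta)=\Big(\frac{\log N}N\Big)^{\frac\beta{2\beta+4+d}}.
\]
The next theorem shows that this rate is optimal, and that stationary zeros have to be excluded.

\begin{theorem}\label{thm:lower}
Let $F_0\in C^\beta$ be supported in $\overline U$ and let $b>0$. Let $\mathcal V$ be the set of $F$ with $\supp(F-F_0)\subset U$ and $\|F-F_0\|_{C^\beta}\le b$. There is $c>0$ such that, for large $N$ and every estimator $\hat f$, the following hold.
\begin{itemize}
\item[(i)] If $K$ has interior points, then $\sup_{F\in\mathcal V}P_F^N\big(\|\hat f-f\|_{L^\infty(K)}\ge c\,\varepsilon^*_N(\beta)\big)\ge1/2$.
\item[(ii)] For a given $x\in U$ with $\rho_{F_0}(x)=0$, we have $\sup_{F\in\mathcal V}P_F^N\big(|\hat f(x)-f(x)|\ge cN^{-\frac\beta{2\beta+6+d}}\big)\ge1/4$.
\end{itemize}
\end{theorem}

If $F_0\in\F_\beta(B)$ and $b$ is small, then $\mathcal V\subset\F_\beta(2B)$ by \eqref{eq:diff}. Thus (i) matches Theorem \ref{thm:main}. Stationary zeros slow the posterior down, but they do not destroy consistency.

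\begin{theorem}\label{thm:any}
Suppose that $g$ and $u_0$ are not both identically zero, and let $F_0\in C^\beta$ be supported in $\overline U$. Then there is $c>0$ such that $\Pi_N(\|f-f_0\|_{L^\infty(\Oo)}>N^{-c}\D)\to0$ in $P^N_{F_0}$-probability.
\end{theorem}

\subsection{Data-driven Gaussian priors}

The smoothness can be selected from the data by a version of Lepski's method \cite{Lep}. Take $m=\log N$, and write $\Pi_N^\beta$ and $\bar F^\beta$ to show the dependence on $\beta$. Let $\mathcal B_N$ be the grid of points $\beta_*+j/\log N$, $j=0,1,\dots$, that lie in $[\beta_*,\beta^*]$. Let $\hat\beta$ be the largest $\beta\in\mathcal B_N$ for which
\begin{equation}\label{eq:lepski}
\Pi_N^\beta\Big(\|F-\bar F^{\beta'}\|_{L^\infty(K)}\le2L\varepsilon_N^*(\beta')\ \text{ for all }\beta'\in\mathcal B_N,\ \beta'\le\beta\ \Big|\,D^N\Big)\ge1-\frac1N ,
\end{equation}
and put $\hat\beta=\beta_*$ if there is none.

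\begin{theorem}\label{thm:adapt}
For every $B$ and every sufficiently large $L$ there is $L'$ such that, uniformly in $\beta_0\in[\beta_*,\beta^*]$ and $F_0\in\F_{\beta_0}(B)$,
\[
P_{F_0}^N\Big(\Pi_N^{\hat\beta}\big(\|F-F_0\|_{L^\infty(K)}>L'\varepsilon_N^*(\beta_0)\D\big)\le\frac1N\Big)\to1 .
\]
\end{theorem}

\subsection{Credible intervals and bands}

We return to the prior \eqref{eq:prior} with fixed $\beta$. Define
\[
c_x=\frac{4\Phi'(F_0(x))^2\rho_{F_0}(x)^2}{\sigma^2\vol(Q)},\qquad
s_x^2=\frac1{Nh^{4+d}}\int_{\R^d}\frac{|\omega|^4}{c_x+|\omega|^{2\alpha+4}}\frac{d\omega}{(2\pi)^d},\qquad
\vartheta=\frac{2\alpha-d}{2\alpha+4}.
\]

\begin{theorem}\label{thm:bvm}
Let $F_0\in\F_\beta(B)$ and $x\in K$. The posterior law of $(F(x)-\bar F(x))/s_x$ converges weakly to $\Nn(0,1)$ in $P_{F_0}^N$-probability. If $\beta=\alpha$ and $m=1$, then under $P_{F_0}^N$
\[
\frac{\bar F(x)-F_0(x)}{s_x}\to^d\Nn(0,\vartheta).
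\]
\end{theorem}

Hence, for the prior of \cite{Kek}, the equal-tailed credible interval for $f(x)$ of level $P(|\Nn(0,1)|\le q)$ has limiting coverage
\[
P\Big(|\Nn(0,1)|\le q\sqrt{\tfrac{2\alpha+4}{2\alpha-d}}\Big).
\]
This exceeds the nominal level and does not depend on $x$, $f_0$, $g$ or $u_0$. Conservative coverage of this kind is known in linear problems \cite{KVZ,YBP}.

\begin{theorem}\label{thm:band}
Let $K$ be the closure of a non-empty open set. Let $R_N$ be the posterior quantile of $\|F-\bar F\|_{L^\infty(K)}$ of a fixed level in $(0,1)$. For every $B$ there is $c_0>0$ such that, if $1\le m\le c_0\log N$ and $L,\varepsilon_N$ are as in Theorem \ref{thm:main}, then
\[
\inf_{F_0\in\F_\beta(B)}P_{F_0}^N\big(\|\bar F-F_0\|_{L^\infty(K)}\le R_N\le2L\varepsilon_N\big)\to1 .
\]
\end{theorem}

For $m=c_0\log N$, the credible band $\Phi(\bar F-R_N)\le f\le\Phi(\bar F+R_N)$ is therefore an honest confidence band on $K$ with width of order $\varepsilon_N^*(\beta)$.

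Our range of smoothness contains all the integers $\alpha>2+d/2$ allowed in \cite{Kek}, with H\"older balls in place of Sobolev balls. We do not treat $\beta<\beta_*$, and we do not determine the exact rate at stationary zeros or where $\chi\ne1$.

\section{Proofs}\label{sec:proofs}

We use the notation
\[
u_*=u_{f_0},\qquad\zeta=F-F_0,\qquad z=f-f_0,\qquad w=u_f-u_*,\qquad n=\frac N{\sigma^2\vol(Q)} .
\]
Throughout, $N$ is large, and constants are uniform in $\beta$, $m$ and $F_0\in\F_\beta(B)$. Note that $2\alpha\ge5+d$, that $h$ lies between two negative powers of $N$, and that $N\delta^2\ge h^{-d}$. By (P2), $|u_*|_{9/2,r}\lesssim1$ on interior balls.

\subsection{Proofs of the main results}

The theorems follow from four propositions, which are proved in Section \ref{sec:props}. The first two do not use the lower bound on $\rho_{F_0}$.

\begin{proposition}\label{prop:forward}
There are $A,L_0>0$ such that, for
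\[
\A=\{F:\ \supp F\subset\supp\chi,\ \|F\|_{C^2}\le L_0,\ \|w\|_2\le L_0\delta\},
\]
the following hold on an event $\Omega$ of $P_{F_0}^N$-probability $1-O(h^d)$:
\begin{equation}\label{eq:forward}
\int e^{\ell^N(F)-\ell^N(F_0)}d\Pi_N(F)\ge e^{-AN\delta^2},\qquad
\E^\Pi\big((1+\|F\|_{C^2})\one_{\A^c}\D\big)\le e^{-N\delta^2}.
\end{equation}
\end{proposition}

On any event $\Omega$ on which the first bound in \eqref{eq:forward} holds, Fubini's theorem gives, for measurable $\Psi(F,D^N)\ge0$,
\begin{equation}\label{eq:fubini}
\E_{F_0}^N\big[\one_\Omega\,\E^\Pi(\Psi\D)\big]\le e^{AN\delta^2}\int\E_F^N\Psi(F,D^N)\,d\Pi_N(F).
\end{equation}
This allows us to work with deviation bounds for one fixed $F$ at a time.

\begin{proposition}\label{prop:crude}
For $F\in\A$ we have $\|zu_*\|_\infty\lesssim h^{3/2}$.
\end{proposition}

We now construct the directions of translation. Choose $r_0>0$ so small that the closed $2r_0$-neighbourhood of $K$ lies in $U$ and $\rho_{F_0}\ge1/(2B)$ on it. Let $K^+$ be the closed $r_0$-neighbourhood of $K$. Fix $r\in(0,r_0]$, on which constants may also depend. For $x\in K^+$ we have
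\begin{equation}\label{eq:scales}
Ns_x^2\asymp h^{-4-d},\qquad s_x\asymp h^\beta/\sqrt m,\qquad N\delta^2s_x^2\asymp h^{2\alpha-d}.
\end{equation}

Let $k_c$ be the function on $\R^d$ with Fourier transform $(c+|\omega|^{2\alpha+4})^{-1}$. Let $\chi_0\in C_c^\infty(B_{1/4}(0))$ equal $1$ near the origin, and let $q_x$ be the Taylor polynomial of $\Phi'\circ F_0$ at $x$ of degree $\alpha$. Define
\begin{gather*}
\kappa_x(y)=h^{-d}k_{c_x}\Big(\frac{y-x}h\Big)\chi_0\Big(\frac{y-x}r\Big),\qquad
\phi_x=\frac{\Delta^2\kappa_x}{Ns_x},\qquad e_x=q_xu_*,\\
\gamma_x=-V_{f_0}(e_x\phi_x),\qquad b_x=\delta^2\int F_0\,(1-\Delta)^\alpha\Delta^2\kappa_x .
\end{gather*}

\begin{proposition}\label{prop:direction}
For $x\in K^+$, the function $\phi_x$ is $C^2$, and $(1-\Delta)^\alpha\phi_x$ is a finite signed measure supported in $B_{r/4}(x)$. We have $\phi_x(x)=s_x$ and $|\phi_x(y)|\lesssim s_xe^{-c|y-x|/h}$. For $x,x'\in K^+$,
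\[
\|\gamma_x\|_\infty\lesssim s_x,\qquad n\|\gamma_x\|_2^2=\vartheta+O(h),\qquad\sqrt n\,\|\gamma_x-\gamma_{x'}\|_2\lesssim h+|x-x'|/h .
\]
Finally $|b_x|\lesssim h^\beta$, and $b_x=o(h^\alpha)$ for each fixed $F_0$.
\end{proposition}

Since $\chi=1$ on $B_r(x)$, the prior covariance of $F(y)$ and $N\delta^2\int F(1-\Delta)^\alpha\phi_x$ equals $\phi_x(y)$. For $\lambda\in\R$ and Borel sets $\mathcal E$, the Cameron--Martin theorem therefore gives
\begin{equation}\label{eq:shift}
\Pi_N(\mathcal E+\lambda\phi_x\D)=\int_{\mathcal E}e^{\Lambda_{x,\lambda}(F)}\,d\Pi_N(F\D),
\end{equation}
where
\begin{equation}\label{eq:Lambda}
\Lambda_{x,\lambda}(F)=\ell^N(F+\lambda\phi_x)-\ell^N(F)-N\delta^2\int\Big(\lambda F+\frac{\lambda^2}2\phi_x\Big)(1-\Delta)^\alpha\phi_x .
\end{equation}
Put
\begin{gather*}
\xi_x=\frac1{\sigma^2}\sum_{i=1}^N(Y_i-u_*(Z_i))\gamma_x(Z_i),\qquad G_x(F)=\frac{\zeta(x)+b_x}{s_x}-\xi_x,\\
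E_x(F)=h^\beta\log N+\|\zeta\|_{L^\infty(B_r(x))}.
\end{gather*}
The following expansion is the main estimate of the paper.

\begin{proposition}\label{prop:expansion}
There is $\epsilon>0$, depending only on $d$, with the following property. For all $F\in\A$, $x\in K^+$ and $|\lambda|\le\log N$, the inequality
\begin{equation}\label{eq:expansion}
\Big|\Lambda_{x,\lambda}(F)+\lambda G_x(F)+\frac{\lambda^2}2\Big|\le h^\epsilon\,\frac{E_x(F)}{s_x}
\end{equation}
fails with $P_F^N$-probability $O(e^{-(A+3)N\delta^2})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $J=\lceil(\beta^*+1)/\epsilon\rceil$ and $r=r_0/(2J+2)$. Let $\Gamma_0$ be a maximal $h^{\beta+1}$-separated subset of $K$ containing the given point $x$, and extend it to a maximal such subset $\Gamma$ of $K^+$. Let $\mathcal T\subset[-\log N,\log N]$ be any symmetric set of at most $N$ points that contains $\sqrt{\log N}$, and that contains each rational number once $N$ is large enough.

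1. For a bounded function $v$ on $Q$, conditioning on the design gives
\begin{equation}\label{eq:mgf}
\E\exp\Big(\frac\lambda\sigma\sum_iW_iv(Z_i)\Big)\le\exp\Big(\frac{\lambda^2n\|v\|_2^2}2\,e^{\lambda^2\|v\|_\infty^2/(2\sigma^2)}\Big).
\end{equation}
By Proposition \ref{prop:direction}, the $\xi_x$ therefore have bounded moments of each order under $P^N_{F_0}$. Also $\max_\Gamma|\xi_x|\lesssim\sqrt{\log N}$ with probability at least $1-1/N$.

2. Let $\G$ be the data-dependent set of those $F\in\A$ for which, for all $x\in\Gamma$ and $\lambda\in\mathcal T$, both \eqref{eq:expansion} and $\Lambda_{x,\lambda}(F)\le C_1\log N$ hold. There are polynomially many pairs $(x,\lambda)$. By \eqref{eq:shift}, $\Pi_N(\Lambda_{x,\lambda}>y\D)\le e^{-y}$ for all data and all $y$. The failure of \eqref{eq:expansion} is controlled by Proposition \ref{prop:expansion}, \eqref{eq:fubini} and Markov's inequality. For large $C_1$, there is thus an event $\Omega'\subset\Omega$ of probability at least $1-N^{-c}$ on which
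\[
\Pi_N(\G^c\D)\le1/N,\qquad\max_\Gamma|\xi_x|\lesssim\sqrt{\log N}.
\]
From now on we work on $\Omega'$.

3. Let $F\in\G$ and $x\in\Gamma$. Taking $\lambda=\pm\sqrt{\log N}$ gives $s_x|G_x|\le Cs_x\sqrt{\log N}+h^\epsilon E_x$. Hence
\[
|\zeta(x)|\le s_x|G_x|+s_x|\xi_x|+|b_x|\le C\varepsilon_N+h^\epsilon\|\zeta\|_{L^\infty(B_r(x))}.
\]
Let $\mu_j$ be the supremum of $|\zeta|$ over the $2jr$-neighbourhood of $K$. Since $\zeta$ has a bounded Lipschitz constant, we obtain
\[
\mu_j\le C\varepsilon_N+h^\epsilon\mu_{j+1},\qquad1\le j\le J.
\]
As $\mu_{J+1}\lesssim1$ and $h^{J\epsilon}\le\varepsilon_N$, it follows that $\mu_1\lesssim\varepsilon_N$. This proves the first claim.

By \eqref{eq:forward}, $\bar F$ differs in $C^2$ by $O(1/N)$ from the mean of the posterior conditioned on $\G$. This proves the claim about $\bar F$, and it shows that $\|\bar F\|_{C^2}\lesssim1$.

4. For $x\in\Gamma_0$ and $F\in\G$ we now know that $E_x/s_x\lesssim(\log N)^{3/2}$. Thus \eqref{eq:expansion} improves to
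\begin{equation}\label{eq:final}
\big|\Lambda_{x,\lambda}+\lambda G_x+\lambda^2/2\big|\le h^{\epsilon/2}\qquad\text{on }\G,\quad x\in\Gamma_0,\ \lambda\in\mathcal T .
\end{equation}
Together with \eqref{eq:shift} this gives
\begin{equation}\label{eq:laplace}
\E^\Pi\big(e^{\lambda G_x}\one_\G\D\big)\le\exp(\lambda^2/2+h^{\epsilon/2}),\qquad x\in\Gamma_0,\ \lambda\in\mathcal T .
\end{equation}
In particular $G_x\one_\G$ has bounded posterior moments of each order. On $\G$ we have
\[
|\zeta(x)|\lesssim h^\beta(1+|G_x|+|\xi_x|),\qquad
\|\zeta\|_{L^p(K)}^p\lesssim h^{\beta p}+\frac1{|\Gamma_0|}\sum_{x\in\Gamma_0}|\zeta(x)|^p .
\]
The set $\G^c$ contributes $O(1/N)$ to the posterior expectation in the theorem. The last claim now follows from step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose $\psi\in C_c^\infty(B_1(0))$ with $\psi(0)=1$ that is orthogonal to all polynomials of degree at most $3$. For a small ball $B_\varrho(x)\subset U$ put
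\[
F=F_0+a\varrho^\beta\psi((\cdot-x)/\varrho).
\]
This function belongs to $\mathcal V$ if $a>0$ is small.

Let $q(\cdot,t)$ be the quadratic Taylor polynomial of $u_*(\cdot,t)\Phi'(F_0)$ at $x$. Since $\beta\ge3$, we have $zu_*=\zeta(q+O(\varrho^3))$. Put $p=V_f^*w$. By (P1) and the Poincar\'e inequality, there is a function $p_1$, affine in space, with $\|p-p_1\|_{L^2(B_\varrho(x)\times(0,T))}\lesssim\varrho^2\|w\|_2$. Now $\|w\|_2^2=-\int_Qzu_*p$ and $\int_Q\zeta qp_1=0$. Therefore
\[
\|w\|_2\lesssim a\varrho^{\beta+2+d/2}\Big(\sup_{B_\varrho(x)\times(0,T)}|q|+\varrho\Big).
\]
The Kullback--Leibler divergence between $P_F^N$ and $P_{F_0}^N$ is $n\|w\|_2^2/2$, and $|z(x)|\asymp a\varrho^\beta$.

For (i), take $\varrho=(\log N/N)^{1/(2\beta+4+d)}$ and a number of disjoint balls in $K$ of order $\varrho^{-d}$. The divergences are $O(a^2\log N)$, so Fano's inequality \cite[Chapter 2]{Tsy} gives the claim for small $a$. In (ii) we have $q(x,\cdot)=0$, so $|q|\lesssim\varrho$ on the ball. For $\varrho=N^{-1/(2\beta+6+d)}$ the divergence is $O(a^2)$, and Le Cam's two-point bound applies.
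\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:any}]
We use quantitative unique continuation, as Alessandrini \cite{Ale} did for an elliptic problem with sign-changing solutions. After rescaling, \cite[Theorem 2]{EFV} states the following. Suppose that $|\partial_tu-\frac12\Delta u|\le C_0|u|$ on $Q'=B_{4R}(x)\times[t_0-32R^2,t_0]$, where $R\le1$, and that
\[
\Theta=\frac{\int_{Q'}u^2}{R^2\int_{B_R(x)}u(\cdot,t_0)^2}<\infty .
\]
Then, with $C=C(d,C_0)$,
\[
\int_{B_{2\varrho}(x)}u(\cdot,t_0)^2\le(C\Theta)^C\int_{B_\varrho(x)}u(\cdot,t_0)^2,\qquad0<\varrho\le R/2 .
\]

Choose $t_0\in(0,T)$ with $u_*(\cdot,t_0)\not\equiv0$. By this inequality and the connectedness of $\Oo$, the function $u_*(\cdot,t_0)$ vanishes on no ball. For a small fixed $R$, the ratio $\Theta$ is therefore bounded over $x\in\supp\chi$. Iterating the inequality gives $k<\infty$ with $\sup_{B_\varrho(x)}|u_*(\cdot,t_0)|\gtrsim\varrho^k$ for these $x$ and small $\varrho$.

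For $F\in\A$, the function $z$ is Lipschitz and vanishes outside $\supp\chi$. Proposition \ref{prop:crude} thus gives $\|z\|_\infty\lesssim\varrho+h^{3/2}\varrho^{-k}$. Take $\varrho=h^{3/(2k+2)}$ and apply Proposition \ref{prop:forward}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Let $\beta_1$ be the largest grid point not exceeding $\beta_0$, so that $\varepsilon_N^*(\beta_1)\lesssim\varepsilon_N^*(\beta_0)$. For $\beta\le\beta_1$ we have $F_0\in\F_\beta(CB)$. With probability $1-O(N^{-c}\log N)$, the supremum norm bounds of Theorem \ref{thm:main} hold for all grid points $\beta\le\beta_1$. On this event $\beta_1$ satisfies \eqref{eq:lepski}, so $\hat\beta\ge\beta_1$. Now use \eqref{eq:lepski} with $\beta=\hat\beta$ and $\beta'=\beta_1$. It shows that the selected posterior gives mass at least $1-1/N$ to $\{\|F-F_0\|_{L^\infty(K)}\le3L\varepsilon_N^*(\beta_1)\}$.
\end{proof}

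\begin{proof}[Proof of Theorem \ref{thm:bvm}]
We argue along an arbitrary sequence of data in the events $\Omega'$. The map $G_x$ is affine. Jensen's inequality and \eqref{eq:laplace} give $\max_{\Gamma_0}|G_x(\bar F)|\le\lambda/2+o(1)$ for every rational $\lambda>0$. Hence
\begin{equation}\label{eq:mean}
\max_{x\in\Gamma_0}|G_x(\bar F)|\to0 .
\end{equation}

The posterior laws of $G_x$ are tight by \eqref{eq:laplace}. Let $\nu$ be a limit point. Since $G_x(F+\lambda\phi_x)=G_x(F)+\lambda$, relations \eqref{eq:shift} and \eqref{eq:final} imply
\[
\int\varphi(y-\lambda)\,\nu(dy)\ge\int\varphi(y)e^{-\lambda y-\lambda^2/2}\,\nu(dy)
\]
for all rational $\lambda$ and all $0\le\varphi\in C_c(\R)$. This says that every rational translate of the Radon measure $e^{y^2/2}\nu(dy)$ dominates that measure. Both signs of $\lambda$ are allowed, so the measure is translation invariant and $\nu=\Nn(0,1)$. With \eqref{eq:mean}, this proves the first claim.

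If $\beta=\alpha$ and $m=1$, then $b_x=o(s_x)$. Thus \eqref{eq:mean} gives $(\bar F(x)-F_0(x))/s_x=\xi_x+o_P(1)$. Since $n\|\gamma_x\|_2^2\to\vartheta$ and $\|\gamma_x\|_\infty\to0$, Lindeberg's theorem gives $\xi_x\to^d\Nn(0,\vartheta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band}]
The bound $R_N\le2L\varepsilon_N$ follows from Theorem \ref{thm:main}. Let $\bar s=\max_Ks_x$ and $t_N=\sqrt{2d\log(1/h)}$, so that $\bar st_N\asymp\varepsilon_N$. As $\vartheta<1$, we can fix $\eta\in(0,1)$ with $(1+\eta)\sqrt\vartheta<(1-\eta)^2$.

We first bound the error of $\bar F$. Take an $h^{1+\eta}$-net of $\Gamma_0$ with $O(h^{-d(1+\eta)})$ points. By \eqref{eq:mgf}, with probability tending to one, $|\xi_x|\le(1+\eta)\sqrt\vartheta\,t_N$ on this net. If $|x-x'|\le h^{1+\eta}$, then \eqref{eq:mgf} with $v=\gamma_x-\gamma_{x'}$ and $\lambda=\pm h^{-\eta}$ gives $P^N_{F_0}(|\xi_x-\xi_{x'}|>1)\lesssim e^{-h^{-\eta}}$. A union bound, \eqref{eq:mean} and the Lipschitz bound on $\bar F-F_0$ show that, with probability tending to one,
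\begin{equation}\label{eq:bandup}
\|\bar F-F_0\|_{L^\infty(K)}\le\big((1+\eta)\sqrt\vartheta+o(1)\big)\bar st_N+Ch^\beta .
\end{equation}

We next bound $R_N$ from below. The function $s_x/\bar s$ has a bounded Lipschitz constant. By the assumption on $K$, the set $\{x\in K:s_x\ge(1-\eta/2)\bar s\}$ therefore has volume bounded below. So there are $I\gtrsim h^{-d(1-\eta)}$ points $x_j\in\Gamma_0$, separated by $h^{1-\eta}$, with $s_{x_j}\ge(1-\eta)\bar s$. Include $\lambda=(1-\eta)t_N$ in $\mathcal T$ and set
\[
\mathcal E=\G\cap\Big\{\max_jG_{x_j}\le\lambda-2\sqrt\lambda\Big\},\qquad\mathcal E_j=\mathcal E\cap\big\{|G_{x_j}|\le\sqrt\lambda\big\}.
\]
On $\mathcal E_j+\lambda\phi_{x_j}$ we have $G_{x_j}\ge\lambda-\sqrt\lambda$. By the decay of $\phi_{x_j}$, we also have $G_{x_i}\le\lambda-2\sqrt\lambda+1$ there for $i\ne j$. These translated sets are thus disjoint. From \eqref{eq:shift}, \eqref{eq:final} and \eqref{eq:laplace} we obtain
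\[
1\ge\sum_j\Pi_N(\mathcal E_j+\lambda\phi_{x_j}\D)\ge\frac I2\,e^{-\lambda^2/2-\lambda^{3/2}}\Big(\Pi_N(\mathcal E\D)-Ce^{-\sqrt\lambda}\Big).
\]
Here $Ie^{-\lambda^2/2}\gtrsim h^{-d\eta(1-\eta)}$ and $\lambda^{3/2}=o(\log N)$, so $\Pi_N(\mathcal E\D)\to0$ on $\Omega'$. By \eqref{eq:mean},
\[
R_N\ge\big((1-\eta)^2-o(1)\big)\bar st_N .
\]
Since $h^\beta\le\sqrt{c_0}\,\varepsilon_N$, this exceeds the right-hand side of \eqref{eq:bandup} when $c_0$ is small.
\end{proof}

\subsection{Proofs of the Propositions}\label{sec:props}

We start with three lemmas. When $x\in K^+$ is fixed, we drop it from $\kappa_x,\phi_x,\gamma_x,e_x,s_x$ and $E_x$.

\begin{lemma}\label{lem:kernel}
For $|\nu|\le6$, the derivative $\partial^\nu\kappa$ is continuous and $|\partial^\nu\kappa(y)|\lesssim h^{-d-|\nu|}e^{-c|y-x|/h}$. For $|\nu|\le2\alpha+3$,
\[
\int(1+|y-x|/h)\,|\partial^\nu\kappa(y)|\,dy\lesssim h^{-|\nu|}.
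\]
For continuous $v$,
\begin{equation}\label{eq:dirac}
\delta^2\int v\,(1-\Delta)^\alpha\Delta^2\kappa=v(x)-c_x\int v\kappa+O\big(h^2\|v\|_{L^\infty(B_r(x))}\big).
\end{equation}
Moreover $\Delta^2\kappa(x)=Ns^2$ and $c_x\|\Delta\kappa\|_2^2=(\vartheta+O(h))Ns^2$.
\end{lemma}

\begin{proof}
The roots $X_j$ of $c+X^{\alpha+2}$ are simple and lie off $[0,\infty)$. By partial fractions, $k_c$ is a linear combination of the kernels of $(-\Delta-X_j)^{-1}$. It is therefore smooth away from the origin, and all its derivatives decay exponentially, locally uniformly in $c>0$. Its Fourier transform is a symbol of order $-2\alpha-4$. Hence $\partial^\nu k_c$ is integrable for $|\nu|\le2\alpha+3$ and continuous for $|\nu|<2\alpha+4-d$. The cut-off causes only errors that are exponentially small in $1/h$. This gives the derivative bounds.

Without the cut-off, $(c_x+\delta^2(-\Delta)^{\alpha+2})\kappa$ is the Dirac mass at $x$. The lower order terms of $\delta^2(1-\Delta)^\alpha\Delta^2\kappa$ involve at most $2\alpha+2$ derivatives, so their $L^1$-norm is $O(h^2)$. This proves \eqref{eq:dirac}.

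Fourier inversion gives $\Delta^2\kappa(x)=Ns^2$. By scaling, $\int|\omega|^4(c+|\omega|^{2\alpha+4})^{-1}d\omega$ is a constant multiple of $c^{-\vartheta}$. Applying $-c\,d/dc$ and Plancherel's theorem gives the last claim.
\end{proof}

The next two lemmas rest on one identity. Let $j\in L^2(Q)$ and $p=V_{f_0}^*j$, so that $\Delta p=2(f_0p-\partial_tp-j)$ and $p(\cdot,T)=0$. Integration by parts in time gives, on $B_r(x)$,
\begin{equation}\label{eq:ibp}
\begin{split}
\Delta\int_0^Tep\,dt&=-2\int_0^Tej\,dt+\mathcal R(p),\\
\mathcal R(p)&=2(ep)|_{t=0}+\int_0^T\big(2p\,\partial_te+2f_0ep+2\nabla e\cdot\nabla p+p\Delta e\big)dt .
\end{split}
\end{equation}
Consequently
\begin{equation}\label{eq:dual}
Ns\int_Q\gamma j=-\int_Qep\,\Delta^2\kappa=2\int_Qej\,\Delta\kappa-\int\mathcal R(p)\Delta\kappa .
\end{equation}

\begin{lemma}\label{lem:gamma}
Let $\gamma^0_x(y,t)=2e(x,t)\Delta\kappa(y)/(Ns)$ and $Q'=(\Oo\setminus B_{r/2}(x))\times(0,T)$. Then
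\[
\|\gamma-\gamma_x^0\|_2\lesssim\frac h{\sqrt N},\qquad\|\gamma\|_\infty\lesssim s,\qquad\|\gamma\|_{L^2(Q')}\lesssim sh^{d+4},\qquad\|\gamma\|_{L^\infty(Q')}\lesssim sh^d .
\]
\end{lemma}

\begin{proof}
By (P1), $\|\mathcal R(p)\|_{H^1(B_r(x))}\lesssim\|j\|_2$. The last term in \eqref{eq:dual} is thus at most $C\|\nabla\kappa\|_2\|j\|_2\lesssim h^{-1-d/2}\|j\|_2$. Replacing $e(y,t)$ by $e(x,t)$ in the preceding term causes an error of the same order. Since $Ns\asymp\sqrt Nh^{-2-d/2}$, the first bound follows.

If $j$ is supported in $Q'$, then (P2) gives $|p|_{9/2,r/4}\lesssim\|j\|_2$. Moving all four derivatives from $\kappa$ to $ep$ in the middle expression of \eqref{eq:dual} gives $\|\gamma\|_{L^2(Q')}\lesssim1/(Ns)\asymp sh^{d+4}$.

By Lemma \ref{lem:kernel} and \eqref{eq:scales}, $|\phi(y)|\lesssim se^{-c|y-x|/h}$, so $\|\phi\|_\infty\lesssim s$ and $\|\phi\|_{L^1}\lesssim sh^d$. The two supremum bounds now follow from (P1), because the heat kernel is bounded at spatial distances of at least $r/4$.
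\end{proof}

\begin{lemma}\label{lem:normal}
Let $\theta=1/(11+2d)$. For $F\in\A$ we have $E\lesssim h^{3/2}$, $|w|_{3/2,r/2}\lesssim h^\theta E$ and
\[
n\int_Qw\gamma=\frac1s\Big(c_x\int\kappa\zeta+O(h^\theta E)\Big).
\]
\end{lemma}

\begin{proof}
On $B_r(x)$ we have $\rho_{F_0}\gtrsim1$ and $|\zeta|\asymp|z|$. So the first claim follows from Proposition \ref{prop:crude}, whose proof below does not use this lemma.

Since $S_fw=-zu_*$ and $\|w\|_2\lesssim\delta\le hE$, (P2) gives $|w|_{7/4,r/2}\lesssim E$. Then (P3) gives $|w|_{3/2,r/2}\lesssim E^{1-\theta}\delta^\theta\le h^\theta E$. For $p=V_{f_0}^*w$, another application of (P2) gives $|p|_{7/2,r/4}\lesssim h^\theta E$. Hence $\|\mathcal R(p)\|_{C^2(B_{r/4}(x))}\lesssim h^\theta E$, and \eqref{eq:dual} with $j=w$ becomes
\[
Ns\int_Qw\gamma=2\int\kappa\,\Delta\Big(\int_0^Tew\,dt\Big)+O(h^\theta E).
\]

Now use $\Delta w=2(\partial_tw+fw+zu_*)$ and $w(\cdot,0)=0$ to write
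\[
\Delta\int_0^Tew\,dt=2zq_x\rho_{F_0}^2+2(ew)|_{t=T}+\int_0^T\big(2few-2w\,\partial_te+2\nabla e\cdot\nabla w+w\Delta e\big)dt .
\]
On the support of $\kappa$, all terms on the right except the first are $O(h^\theta E)$. Finally,
\[
(zq_x\rho_{F_0}^2)(y)=\Phi'(F_0(x))^2\rho_{F_0}(x)^2\zeta(y)+O\big((|y-x|+h^{3/2})E\big).
\]
Integrating against $\kappa$ and recalling the definition of $c_x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forward}]
For $\beta=\alpha$ and $m=1$ this is the argument of \cite[Appendix A]{GN}, also used in \cite{Kek}. We check that it covers our scaling and our assumptions on $g,u_0$.

We use the general contraction theorem for uniformly bounded regression functions (\cite[Theorem 13]{GN}, \cite[Section 1.3]{Nic} and their proofs) in the following form. Suppose that
\begin{equation}\label{eq:mass}
\Pi_N(\|w\|_2\le\delta)\ge e^{-CN\delta^2}.
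\end{equation}
Then, for a suitable $A$, the first bound in \eqref{eq:forward} holds outside an event of probability $O(1/(N\delta^2))$. Suppose in addition that $\{u_f:F\in\mathcal S\}$ is covered by $e^{C'N\delta^2}$ balls of radius $C'\delta$ in $L^2$. Then, for large $L_0$, the set $\mathcal S\cap\{\|w\|_2>L_0\delta\}$ has posterior mass at most $e^{-2N\delta^2}$, outside an event whose probability is of the same order.

Let $F,F'$ be supported in $\supp\chi$ and lie in a fixed ball of $C^2$. Then $f'-f$ is $F'-F$ times a function bounded in $C^2$. By (P2), $u_f$ has bounded second space derivatives near $\supp\chi$. Pairing \eqref{eq:diff} with $u_{f'}-u_f$ and using (P1) for $V_{f'}^*$ gives
\begin{equation}\label{eq:lip}
\|u_{f'}-u_f\|_2\lesssim\|F'-F\|_{H^{-2}(\R^d)} .
\end{equation}

The reproducing kernel Hilbert space of $\chi M$ is $\mathcal H=\chi H^\alpha(\R^d)$, and $\|F_0\|_{\mathcal H}\lesssim1$. The unit ball of $\mathcal H$ has $y$-entropy $O(y^{-d/(\alpha+2)})$ in $H^{-2}$. By \cite[Theorem 1.2]{LL},
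\[
-\log P(\|\chi M\|_{H^{-2}}\le y)\lesssim y^{-2d/(2\alpha+4-d)} .
\]
Since $\sqrt N\delta^2\ge h^{\alpha+2-d/2}$, we get $-\log\Pi_N(\|F\|_{H^{-2}}\le c\delta)\lesssim h^{-d}\le N\delta^2$ for each $c>0$. Also $\Pi_N(\|F\|_{C^2}\le1)\to1$. The Gaussian correlation inequality, the Cameron--Martin shift by $F_0$ and \eqref{eq:lip} now give \eqref{eq:mass}.

Let
\[
\mathcal S=\{F=F_1+F_2:\ \|F_1\|_{H^{-2}}\le\delta,\ \|F_2\|_{\mathcal H}\le L_1,\ \|F\|_{C^2}\le L_1,\ \supp F\subset\supp\chi\}.
\]
The entropy bound and \eqref{eq:lip} give the required covering. For large $L_1$, Borell's isoperimetric inequality gives $\Pi_N(\mathcal S^c)\le e^{-cL_1^2N\delta^2}$. By the Cauchy--Schwarz inequality, $\int_{\mathcal S^c}(1+\|F\|_{C^2})\,d\Pi_N\le e^{-(A+3)N\delta^2}$ once $L_1$ is large enough. Then \eqref{eq:fubini} and Markov's inequality control the contribution of $\mathcal S^c$ to \eqref{eq:forward}. It remains to choose $L_0\ge L_1$ large.
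\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crude}]
Cover $\supp\chi$ by finitely many interior balls of a small radius $r$. On each of them, (P2) gives $|w|_{7/2,r}\lesssim1$. By (P3),
\[
|w|_{2,r}\lesssim\delta^{3/(9+d)}\le h^{3/2},
\]
where we used $2\alpha+4\ge9+d$. The claim follows from $zu_*=-S_fw$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:direction}]
The statements about $\phi_x$ follow from Lemma \ref{lem:kernel} and \eqref{eq:scales}. By the same lemma,
\[
n\|\gamma_x^0\|_2^2=c_x\|\Delta\kappa\|_2^2/(Ns^2)=\vartheta+O(h).
\]
The quantities $c_x$, $\log s_x$ and $e_x(x,t)$ are Lipschitz in $x$, and $c\mapsto\Delta k_c$ is locally Lipschitz into $L^2$. With the bound on $\nabla\Delta\kappa$, this gives $\sqrt n\|\gamma^0_x-\gamma^0_{x'}\|_2\lesssim|x-x'|/h$. Lemma \ref{lem:gamma} now yields the statements about $\gamma_x$.

Integration by parts writes $b_x$ as a fixed linear combination of the terms
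\[
\delta^2\int\partial^\nu F_0\,\partial^\nu\Delta^2\kappa,\qquad|\nu|\le\alpha .
\]
Those with $|\nu|<\alpha$ are $O(h^{\alpha+1})$. In those with $|\nu|=\alpha$ we may subtract the constant $\partial^\nu F_0(x)$ from $\partial^\nu F_0$. They are then $O(h^\alpha\varpi(h))$, where $\varpi$ is the modulus of continuity of the derivatives of $F_0$ of order $\alpha$. We have $\varpi(h)\lesssim h^{\beta-\alpha}$, and $\varpi(h)\to0$ for fixed $F_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expansion}]
1. We first linearise the increment of the solution. Let $\tilde f=\Phi(F+\lambda\phi)$ and define $R$ by
\[
u_{\tilde f}\int_0^1\Phi'(F+y\lambda\phi)\,dy=e+R,
\]
so that $(\tilde f-f)u_{\tilde f}=\lambda\phi(e+R)$. By \eqref{eq:diff}, $\|u_{\tilde f}-u_f\|_\infty\lesssim|\lambda|s\lesssim E$. On $B_{r/2}(x)$ we have $|\zeta|+|z|+|w|\lesssim E$ by Lemma \ref{lem:normal}. Taylor's theorem therefore gives $|R(y,t)|\lesssim E+|y-x|^\beta$ there. Since $S_f\gamma=-e\phi+z\gamma$, we find
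\[
u_{\tilde f}-u_f=\lambda(\gamma+v),\qquad v=-V_f(R\phi+z\gamma).
\]

Split $Q$ into $B_{r/2}(x)\times(0,T)$ and its complement, on which $z$ and $w$ are bounded. Using Lemma \ref{lem:gamma}, the decay of $\phi$, the bound $\|\gamma\|_2\lesssim N^{-1/2}\lesssim sh^{d/2}$ and (P1), we obtain
\[
\|v\|_2+\|w\gamma\|_2\lesssim s(Eh^{d/2}+h^{d+4}),\qquad\|v\|_\infty+\|w\gamma\|_\infty\lesssim s(E+h^d).
\]
Put $[\varphi]=N\delta\|\varphi\|_2+N\delta^2\|\varphi\|_\infty$. By \eqref{eq:scales}, $\alpha-2-d/2\ge1/2$ and $\delta\le hE$, we have
\begin{equation}\label{eq:bracket}
[v]+[w\gamma]\lesssim\frac{h^{\alpha-2-d/2}E+\delta}s\lesssim h^{1/2}\frac Es,\qquad[\gamma^2]\lesssim h^{\alpha-d/2}.
\end{equation}

2. Under $P_F^N$, the variables $W_i'=(Y_i-u_f(Z_i))/\sigma$ are independent, standard normal and independent of the design. We have the exact identity
\begin{equation}\label{eq:loglik}
\begin{split}
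\ell^N(F+\lambda\phi)-\ell^N(F)={}&\lambda\xi_x-\frac\lambda{\sigma^2}\sum_i(w\gamma)(Z_i)+\frac\lambda\sigma\sum_iW_i'v(Z_i)\\
&-\frac{\lambda^2}{2\sigma^2}\sum_i(\gamma+v)^2(Z_i).
\end{split}
\end{equation}
Let $\varphi$ be a fixed bounded function. Outside an event of probability $O(e^{-(A+3)N\delta^2})$, Bernstein's inequality and the Gaussian tail bound give
\[
\Big|\frac1{\sigma^2}\sum_i\varphi(Z_i)-n\int_Q\varphi\Big|\lesssim[\varphi],\qquad\sum_i\varphi(Z_i)^2\lesssim\frac{[\varphi]^2}{N\delta^2},\qquad\Big|\sum_iW_i'\varphi(Z_i)\Big|\lesssim[\varphi].
\]
We apply these bounds to $w\gamma$, $v$ and $\gamma^2$. By \eqref{eq:bracket} and Proposition \ref{prop:direction}, $\sigma^{-2}\sum_i\gamma(Z_i)^2=\vartheta+O(h)$. By the first inequality in \eqref{eq:bracket} and by \eqref{eq:scales},
\[
\sum_iv(Z_i)^2\lesssim E^2h^{-4}+h^{d+4}\lesssim h^{1/2}E/s .
\]
The last step uses $E\lesssim h^{3/2}$, $s\lesssim h^3$ and $E/s\ge1$. The Cauchy--Schwarz inequality now gives $\sigma^{-2}\sum_i(\gamma+v)^2(Z_i)=\vartheta+O(h^{1/4}E/s)$. Inserting these bounds and Lemma \ref{lem:normal} into \eqref{eq:loglik}, we get
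\begin{equation}\label{eq:likpart}
\ell^N(F+\lambda\phi)-\ell^N(F)=\lambda\xi_x-\frac{\lambda c_x}s\int\kappa\zeta-\frac{\lambda^2\vartheta}2+O\Big((\log N)^2h^\theta\frac Es\Big).
\end{equation}

3. For the prior terms in \eqref{eq:Lambda}, apply \eqref{eq:dirac} to $\zeta$ and to $\phi$. Since $\int\kappa\Delta^2\kappa=\|\Delta\kappa\|_2^2$, Lemma \ref{lem:kernel} gives
\begin{align*}
N\delta^2\int F(1-\Delta)^\alpha\phi&=\frac1s\Big(b_x+\zeta(x)-c_x\int\kappa\zeta+O(h^2E)\Big),\\
N\delta^2\int\phi(1-\Delta)^\alpha\phi&=1-\vartheta+O(h).
\end{align*}
When these are combined with \eqref{eq:likpart}, the two terms containing $\int\kappa\zeta$ cancel. What remains is
\[
\Lambda_{x,\lambda}(F)=-\lambda G_x(F)-\frac{\lambda^2}2+O\Big((\log N)^2h^\theta\frac Es\Big).
\]
For large $N$ this proves \eqref{eq:expansion} with $\epsilon=\theta/2$.
\end{proof}

\end{document}
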